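\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem*{Th}{Theorem}
\newtheorem*{Cor}{Corollary}
\newtheorem*{SC}{Small cancellation theorem}

\newcommand{\e}{\varepsilon}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\R}{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[Varieties without nonabelian periodic groups]
{A geometric construction of varieties of groups without nonabelian periodic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the theorem of Ivanov and Storozhev that certain explicit identities define continuum many nonabelian varieties of groups which contain no nonabelian periodic group and meet pairwise in the abelian variety. In place of graded diagrams, we use basic hyperbolic geometry and the small cancellation theorem for a single quotient.
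\end{abstract}
\maketitle

\section{Introduction}

Hanna Neumann \cite[Problem 5]{N67} asked whether a variety of groups has to be abelian if its finite members are. Ol'shanskii \cite{O85} showed that it does not. Shmel'kin \cite[Problem 4.73(b)]{KN} raised the same question for periodic members. Counterexamples were announced in \cite{IO91}, \cite{S91}, and Ivanov and Storozhev \cite{IS} gave a proof for the following family of identities. The purpose of this note is to prove their theorem in a simpler way.

Write $[a,b]=aba^{-1}b^{-1}$, and let $q_k$ be the $k$th power of the product of the first $k$ primes. Let $h,d,n$ be positive integers with $10\mid h$, and let $\e_1,\e_2,\dots$ be the sequence of period $10$ that begins with
$$
1,\ 1,\ 1,\ -1,\ 1,\ 1,\ -1,\ -1,\ -1,\ -1 .
$$
For a sequence $\Omega=(\Omega(1),\Omega(2),\dots)$ of zeros and ones, put
\begin{gather*}
v_k(x,y)=[[x^d,y^d]^d,x^{dq_k}],\\
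w_{\Omega,k}(x,y)=[x,y]^{\Omega(k)}\prod_{i=1}^{h}\Big([x,y]^{\e_i}\,v_k(x,y)^{d^kn+i}\Big).
\end{gather*}
Denote by $\MM_\Omega$ the variety given by the identities $w_{\Omega,k}(x,y)\equiv1$, $k\ge1$, and by $\mathfrak A$ the variety of abelian groups.

\begin{Th}
There is an absolute constant $N$ such that the following holds whenever $d\ge N$ and $n\ge h\ge N$. If $\Omega$ has infinitely many terms equal to $1$, then $\MM_\Omega$ is nonabelian, while every periodic group in $\MM_\Omega$ is abelian. Moreover, $\MM_{\Omega_1}\cap\MM_{\Omega_2}=\mathfrak A$ for $\Omega_1\ne\Omega_2$.
\end{Th}

This covers the range $n\gg d\gg h\gg1$ treated in \cite{IS}. As noted there, Zorn's lemma gives a subvariety of each $\MM_\Omega$ that is \emph{just-non-$\mathfrak A$}, that is, minimal among the varieties properly containing $\mathfrak A$. By the Theorem, these subvarieties are distinct.

\begin{Cor}[\cite{IS}]
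There are continuum many just-non-$\mathfrak A$ varieties of groups.
\end{Cor}

See \cite{IS} for the applications to Problems 4.46(b), 6.16 and 8.20 of \cite{KN}, and for earlier results of Kleiman and Kozhevnikov.

The proof in \cite{IS} rests on Ol'shanskii's theory of graded diagrams and of presentations with condition $R$, and it requires several arguments of \cite[Sects. 25, 29]{O89} to be run again for the new words. Here the only external result beyond basic hyperbolic geometry is the small cancellation theorem of Delzant and Gromov \cite{DG}, in the form given by Coulon \cite{C14}. It describes one quotient of one group. We quote nothing about iterated quotients or groups with identities, and we carry out the whole induction.

The values of the words $w_{\Omega,k}$ contain arbitrarily long powers of $v_k$, which stand in the way of a uniform small cancellation condition. So, before adding relations, we cone off the axes of all short elements \emph{without changing the group}. A power of $v_k$ then becomes a rotation about an apex. Whatever $k$ is, the axis of a relator becomes a broken line with $h$ apices per period, and $42$ consecutive apices determine the relator.

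The scheme of rescaling and taking quotients with fixed constants comes from the work on the Burnside problem in \cite{DG}, \cite{C14}, \cite{C16}. Coning off is used to obtain uniform acylindricity in \cite{CG}, and lifting from torsion-free small cancellation quotients is used in \cite{CFH}. Lemma \ref{L1} collects standard properties of acylindrical actions (compare \cite{B}, \cite{C16}), and Lemma \ref{L4} is a variant of estimates in \cite[Sect. 5]{DGO} and \cite[Sect. 5]{C16}. We prove both, since the form of the constants matters. Lemmas \ref{L2} and \ref{L3} play the role of the length estimates in \cite{IS}. The idea of recognizing a relator from its signs and exponents, used in Lemma \ref{L5}, is Ol'shanskii's.

\section{Proof of Theorem}

Two of the assertions are immediate, as in \cite{IS}. Let $x$ be an element of finite order in a group from $\MM_\Omega$, and choose $k$ with $x^{q_k}=1$ and $\Omega(k)=1$. Since $v_k(x,y)=1$ and $\e_1+\dots+\e_h=0$, the $k$th identity reads $[x,y]=1$. Thus $x$ is central. Next, if $\Omega_1(k)=1$ and $\Omega_2(k)=0$, then $w_{\Omega_1,k}=[x,y]w_{\Omega_2,k}$. As abelian groups satisfy all our identities, $\MM_{\Omega_1}\cap\MM_{\Omega_2}=\mathfrak A$. It remains to find a nonabelian group in $\MM_\Omega$. It will be a direct limit of groups acting on hyperbolic spaces.

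\medskip

All spaces are length spaces and all actions are isometric. We write $|p-q|$ for the distance, $(p|q)_o$ for the Gromov product, and $\|g\|=\lim |p-g^ip|/i$ for the stable translation length. An element or a group is \emph{elliptic} if its orbits are bounded, and $g$ is \emph{loxodromic} if $\|g\|>0$. By the \emph{axis} $Y_g$ of a loxodromic element we mean its cylinder \cite[Sect. 3]{C16}. This is a strongly quasiconvex thickened line which joins the two fixed points of $g$ at infinity and depends only on these points.

Let $G$ act on a $\delta'$-hyperbolic space $Z$, and let $\Y$ be an invariant family of axes. The \emph{overlap} of $\Y$ is the supremum of the diameters of the intersections of the $5\delta'$-neighborhoods of two distinct members. The \emph{cone-off} $\dot Z$ of radius $\rho$ is obtained by attaching a hyperbolic cone of radius $\rho$ along each $Y\in\Y$; see \cite[Sects. 4--5]{C14}. The group $G$ acts on $\dot Z$, and the apex of the cone over $Y$ has stabilizer $\Stab Y$. We need two basic properties of the metric.
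\begin{enumerate}
\item[(C1)] The set $\dot Z\setminus Z$ is the disjoint union of the open $\rho$-balls about the apices. The points of $Y\in\Y$ are at distance $\rho$ from the corresponding apex.
\item[(C2)] For $p,q\in Z$ we have $|p-q|_{\dot Z}\le|p-q|_Z$. If $|p-q|_{\dot Z}<2\rho$, then $|p-q|_Z\le\pi\sinh(|p-q|_{\dot Z}/2)$.
\end{enumerate}
The next statement is taken from \cite[Propositions 3.15, 6.4, 6.7 and Corollary 3.12]{C14}. For the formulation in length spaces, see \cite[Sect. 5.1]{C16} or \cite[Theorem 4.8]{C18}.

\begin{SC}
There are absolute constants $\theta\in(0,\frac12]$, $\delta\ge1$ and $\rho_0$ with the following property. Assume that $\delta'$ and the overlap of $\Y$ are at most $\theta$, and that $\rho\ge\rho_0$. Let $H_Y\le\Stab Y$, $Y\in\Y$, be an equivariant family of subgroups whose nontrivial elements satisfy $\|g\|_Z\ge10\pi\sinh\rho$, and let $K$ be the normal subgroup they generate. Then $\dot Z$ and $\dot Z/K$ are $\delta$-hyperbolic length spaces, and $|p-gp|_{\dot Z}>\rho/100$ for all $p\in Z$ and $g\in K\setminus\{1\}$.
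\end{SC}

Bars will denote images modulo $K$. We record two observations.
\begin{enumerate}
\item[(C3)] Suppose that the elements of a set $S$ move $p\in\dot Z$ by at most $r$. If $\dist(p,Z)>r$, then by (C1) they all fix the apex nearest to $p$. Otherwise they move a point of $Z$, at distance at most $r+1$ from $p$, by at most $3r+2$. The same alternative holds in $\dot Z/K$, for the images of the apices and of $Z$.
\item[(C4)] Call $\bar g\in G/K$ \emph{short} at $p\in Z$ if $|\bar p-\bar g\bar p|<\rho/300$. By the theorem, exactly one preimage of $\bar g$ moves $p$ by less than $\rho/300$ in $\dot Z$. We call it the \emph{lift} of $\bar g$ at $p$; it moves $p$ by exactly $|\bar p-\bar g\bar p|$. If two elements and their product are short at $p$, then the lift of the product is the product of the lifts.
\end{enumerate}

From now on, $O(t)$ is a quantity whose absolute value is at most an absolute constant times $t$, and $s\gg t$ means that $s/t$ exceeds a suitable absolute constant. A segment $[p,q]$ is a path from $p$ to $q$ of length at most $|p-q|+1$. The following facts about $\delta$-hyperbolic spaces are standard; see \cite{CDP} and \cite[Sect. 2]{C14}.
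\begin{enumerate}
\item[(H1)] The set $M_g=\{p: |p-gp|\le\|g\|+100\delta\}$ is nonempty and $O(1)$-quasiconvex, and $|p-gp|=\|g\|+2\dist(p,M_g)+O(1)$. Hence, if $g$ moves $p$ and $q$ by at most $r$, then it moves all points of $[p,q]$ by at most $r+O(1)$, and those at distance at least $r$ from both ends by $\|g\|+O(1)$.
\item[(H2)] If $g$ and $g'$ move $p$ and $q$ by at most $r$, where $r\ge1$, then up to $O(1)$ they act as shifts on the points of $[p,q]$ at distance $\gg r$ from both ends. Hence $[g,g']$ moves these points by $O(1)$.
\item[(H3)] Up to additive errors $O(1)$, an axis $Y_g$ is isometric to $\mathbb R$, its stabilizer acts by translations and reflections, and $g$ translates by $\|g\|$. If $\|g\|\gg1$, then $|p-gp|=\|g\|+2\dist(p,Y_g)+O(1)$.
\item[(H4)] Let $(p_{i-1}|p_{i+1})_{p_i}\le r$ and $|p_i-p_{i+1}|\ge D$ for all $i\in\mathbb Z$, where $D\gg r\ge1$. Then $|p_i-p_j|\ge|i-j|(D-O(r))$. If $gp_i=p_{i+\ell}$ for some $\ell>0$ and all $i$, then $g$ is loxodromic and $Y_g$ is at Hausdorff distance $O(r)$ from $\bigcup_i[p_i,p_{i+1}]$.
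\item[(H5)] An elliptic group has an orbit of diameter $O(1)$.
\end{enumerate}

Fix an absolute constant $\kappa$ much larger than the constants implicit in (H1)--(H5). For an integer $B\ge1$, we call an action of $G$ on a $\delta$-hyperbolic space $X$ \emph{$B$-tame} if
\begin{enumerate}
\item[(T1)] every nontrivial elliptic subgroup is infinite cyclic;
\item[(T2)] whenever $|p-q|\ge B$, at most $B$ elements of $G$ move both $p$ and $q$ by at most $\kappa$.
\end{enumerate}
By (T1), the group $G$ is then torsion-free. In Lemmas \ref{L1}--\ref{L4} we consider an arbitrary $B$-tame action of $G$ on $X$. The implicit constants do not depend on $B$.

\begin{lemma}\label{L1}
\textup{(a)} If $\|g\|\le1/B$, then $g$ is elliptic. If also $g\ne1$, then $M_g$ has diameter $O(B)$; in this case we put $Y_g=M_g$.

\textup{(b)} Stabilizers of axes and centralizers of nontrivial elements are cyclic. Commutation is transitive on $G\setminus\{1\}$. If $g$ commutes with $fgf^{-1}$, then it commutes with $f$. If $a,b$ do not commute and $s,t\ne0$, then $[a^s,b^t]$ commutes with neither $a$ nor $b$.

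\textup{(c)} If $g\ne1$ and $i\ne0$, then $|p-g^ip|=|i|\,\|g\|+2\dist(p,Y_g)+O(B)$.

\textup{(d)} If two noncommuting elements move both $p$ and $q$ by at most $r$, then $|p-q|=O(r+B)$.
\end{lemma}

\begin{proof}
(a) Let $g\ne1$ and $p,q\in M_g$. The $B+1$ distinct elements $1,g,\dots,g^B$ move $p$ and $q$ by $O(B)$ and have stable length at most $1$. By (H1), they move the points of $[p,q]$ at distance $\gg B$ from both ends by at most $\kappa$. So $|p-q|=O(B)$ by (T2). As $M_g$ is $g$-invariant, $g$ is elliptic.

(b) Let $g$ be loxodromic. By (H3) and (T2), at most $B$ translations in $\Stab Y_g$ shift $Y_g$ by an amount lying in a given unit interval. Hence $\langle g\rangle$ has finite index in $\Stab Y_g$. Being torsion-free, this stabilizer is cyclic, and it contains the centralizer $C(g)$. If $g\ne1$ is elliptic, then $C(g)$ preserves the bounded set $M_g$ and is cyclic by (T1). Transitivity follows.

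If $g\ne1$ commutes with $fgf^{-1}$, then $f$ normalizes the infinite cyclic group $C(g)$. So $f^2$, and therefore $f$, commutes with $g$. If $[a^s,b^t]$ commutes with $b$, then $a^sb^ta^{-s}$ commutes with $b^t$. Hence so does $a^s$, and $a$ commutes with $b$. The other case is symmetric.

(c) If $g$ is elliptic, then all the sets $M_{g^i}$, $i\ne0$, have diameter $O(B)$, and by (H5) and (H1) they pass within $O(1)$ of one point. So the formula follows from (H1). If $g$ is loxodromic, then $Y_{g^i}=Y_g$ and we may take $i=1$. The upper bound follows from (H3). For the lower bound it suffices, by (H1), to show that $\dist(p,Y_g)=O(B)$ for $p\in M_g$. If $\|g\|\gg1$, this holds by (H3). Otherwise, by (a), there is $j=O(B)$ with $\|g^j\|\gg1$. This power moves $p$ by $O(B)$, and we apply (H3) to it.

(d) Call the elements $g,g'$, and suppose that $|p-q|\gg r+B$. By (H2), the element $f=[g,g']\ne1$ moves by $O(1)$ the ends of a subsegment of length $\gg r+B$. These ends are moved $O(r+B)$ by $g$ and by $1,f,\dots,f^B$. By (H2) again, the commutators $[f^i,g]$, $0\le i\le B$, move two points at distance at least $B$ by at most $\kappa$. Two of them coincide by (T2), so $g$ commutes with a nontrivial power of $f$. The same is true of $g'$, and $g$ commutes with $g'$ by (b), a contradiction.
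\end{proof}

\begin{lemma}\label{L2}
Suppose that $a,b\in G$ do not commute, that $s,t\gg1$, and that $z\ne1$ commutes with $v=[a^s,b^t]$. Then some point is moved $O(\|z\|+B)$ by all $a^i$ with $|i|\le s$ and by all $b^i$ with $|i|\le t$.
\end{lemma}

\begin{proof}
Put $m=\|z\|+B$. By Lemma \ref{L1}(b), $z$ commutes with neither $a$ nor $b$. If $v$ is loxodromic, then so is $z$, and $Y_z=Y_v$.

We first show that $t\|b\|=O(m)$. Otherwise $t\|b\|\gg r$, where $r=\|b\|+m$. Put $f=a^sba^{-s}$, so that $v=f^tb^{-t}$ and $f$ does not commute with $b$. Choose $p\in Y_b$ and $p'\in Y_f$ realizing the distance between these axes up to $1$. Up to $O(1)$, the segments $[p,b^{\pm t}p]$ run along $Y_b$, while the segments $[p,f^{\pm t}p]$ run along $[p,p']$ and then along $Y_f$ for a length $t\|b\|$. By Lemma \ref{L1}(d), the two axes stay $O(1)$-close only for a length $O(r)$. Therefore
$$
(b^tp\,|\,f^tp)_p=O(r),\qquad (b^{-t}p\,|\,f^{-t}p)_p=O(r).
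$$
These are the Gromov products at the vertices of the $v$-periodic sequence
$$
\dots,\ b^tp,\ p,\ f^tp=vb^tp,\ vp,\ \dots,
$$
whose steps have length at least $t\|b\|$. By (H4), the points $p$ and $b^tp$ lie within $O(r)$ of the axis $Y_v=Y_z$. So both $z$ and $b$ move them by $O(r)$, and Lemma \ref{L1}(d) gives $t\|b\|=O(r)$, a contradiction. Since $v^{-1}=[b^t,a^s]$, we also have $s\|a\|=O(m)$.

Now put $\alpha=a^s$, $\beta=b^t$, and choose $p\in Y_a$ and $q\in Y_b$ realizing $D=\dist(Y_a,Y_b)$ up to $1$. By Lemma \ref{L1}(c), it is enough to prove that $D=O(m)$. The same formula shows that $\alpha$ moves $p$ by $O(m)$ and $q$ by $2D+O(m)$, while $\beta$ moves $q$ by $O(m)$ and $p$ by $2D+O(m)$. Hence, in the $v$-periodic sequence
$$
\dots,\ q,\ p,\ \alpha q,\ \alpha\beta p,\ vq,\ vp,\ \dots,
$$
adjacent terms are at distance $D+O(m)$, and terms two steps apart are at distance $2D+O(m)$. If $D\gg m$, then by (H4) the points $p,q,\alpha p,\alpha q$ lie within $O(m)$ of $Y_v=Y_z$. So the noncommuting elements $z$ and $\alpha^{-1}z\alpha$ move $p$ and $q$ by $O(m)$, contrary to Lemma \ref{L1}(d).
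\end{proof}

Given noncommuting elements $x,y$ and an integer $k\ge1$, we abbreviate
$$
c=[x,y],\quad u=[x^d,y^d],\quad v=v_k(x,y)=[u^d,x^{dq_k}],\quad w=w_{\Omega,k}(x,y).
$$
By Lemma \ref{L1}(b), $u$ does not commute with $x$, and $v\ne1$.

\begin{lemma}\label{L3}
Let $d\gg1$. If $z\ne1$ commutes with $v$, then some point is moved $O(\|z\|+B)$ by all the elements
\begin{equation}\label{list}
x^i\ \ (|i|\le dq_k),\qquad y^i,\ u^i\ \ (|i|\le d),\qquad c,\qquad v.
\end{equation}
If $c$ commutes with $v$, then $\|c\|=O(B)$.
\end{lemma}

\begin{proof}
Put $m=\|z\|+B$. Lemma \ref{L2} for the pair $u,x$ gives a point $q$ moved $O(m)$ by the listed powers of $u$ and $x$, and hence by $v$. In particular, $\|u\|=O(m/d)$. Lemma \ref{L2} for the pair $x,y$, with $u$ in the role of $z$, gives a point $p$ moved $O(m/d+B)$ by $x^i,y^i$ for $|i|\le d$, and hence by $c$ and $u$. Both points are moved $O(m)$ by $u$ and $x$, so $|p-q|=O(m)$ by Lemma \ref{L1}(d). This proves the first claim. For $z=c$ we get $\|c\|=O(\|c\|/d+B)$, which proves the second.
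\end{proof}

The next lemma shows that tameness survives both of our operations, with a constant in which $B$ no longer appears.

\begin{lemma}\label{L4}
Let $L\ge B$ and $M\ge1$. Let $\Y$ be an invariant family of axes with overlap at most $L$, such that $\|g\|\ge L/M$ for all loxodromic $g$ with $Y_g\notin\Y$. Multiply the metric of $X$ by $\lambda=\theta/(\delta L)$, and let $\dot X$ be the cone-off of the rescaled space along $\Y$, of radius $\rho\gg1$.

\textup{(a)} The action of $G$ on $\dot X$ is $O(M+\rho)$-tame. A subgroup elliptic on $\dot X$ either fixes an apex or is elliptic on $X$.

\textup{(b)} Suppose that $\lambda\|g\|_X\ge10\pi\sinh\rho$ for all nontrivial elements $g$ of the groups $\Stab Y$, $Y\in\Y$, and let $K$ be generated by these groups. Then the action of $G/K$ on $\dot X/K$ is $O(M)$-tame.
\end{lemma}

\begin{proof}
Both spaces are $\delta$-hyperbolic by the small cancellation theorem. In (b) we take $H_Y=\Stab Y$, so that the images of the apices have trivial stabilizers in $G/K$. In (a) we take for $H_Y$ the group of $j$th powers in $\Stab Y$, which is allowed for large $j$ by Lemma \ref{L1}(a), (b).

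By (H5), (C3) and (C2), a subgroup elliptic on $\dot X$ fixes an apex or is elliptic on $X$. In both cases it is cyclic. Similarly, a nontrivial elliptic subgroup of $G/K$ moves the image of some $p\in X$ by $O(1)$. By (C4) and (C2), the lifts of its elements at $p$ form an isomorphic subgroup of $G$ that is elliptic on $X$. This proves (T1) in (a) and (b).

To prove (T2), first let $p,q\in X$ satisfy $|p-q|_{\dot X}\gg1$. Let $S\subset G\setminus\{1\}$ be a nonempty set of elements moving $p$ and $q$ by at most $10\kappa$ in $\dot X$. By (C2), in the original metric of $X$ these displacements are $O(L)$, while $|p-q|_X\gg L$. By Lemma \ref{L1}, the elements of $S$ commute and are loxodromic, of stable length $O(L)$, and their common axis $Y$ passes within $O(L)$ of $p$ and $q$. Since $\Stab Y$ is cyclic, we obtain
\begin{equation}\label{count}
|S|=O(M)\quad\text{unless}\quad Y\in\Y.
\end{equation}
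If $Y\in\Y$, then $|p-q|_{\dot X}\le2\rho+O(1)$. Under the hypothesis of (b), the case $Y\in\Y$ cannot occur at all, because $\lambda\|g\|_X=O(1)$ for $g\in S$.

In (a), consider two points of $\dot X$ at distance $\gg\rho$. By (C1), a segment between them contains points $p,q\in X$ at distance $\gg\rho$. An element moving the ends by at most $\kappa$ moves $p$ and $q$ by at most $2\kappa$, by (H1). So (T2) follows from \eqref{count}.

In (b), fix a large absolute constant $R$. Let $\bar S$ be a nonempty set of nontrivial elements moving two points at distance at least $R$ by at most $\kappa$. By (H1) and (C3), these elements move by at most $10\kappa$ two points $\bar p,\bar q$ of the image of $X$ at distance $R+O(1)$. Choose preimages $p,q\in X$ at distance $R+O(1)$ in $\dot X$. The lifts of the elements of $\bar S$ at $p$ move $q$ by $O(R)$. As $\rho\gg R$, they are also the lifts at $q$, and so they move both $p$ and $q$ by at most $10\kappa$. By \eqref{count}, $|\bar S|=O(M)$.
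\end{proof}

We now choose, in this order, integers
\begin{equation}\label{par}
\rho_1\gg1,\qquad A\gg\rho_1^2,\qquad \rho_2\gg A,\qquad N\gg A^2\sinh\rho_2 .
\end{equation}
The implicit constants below are independent of these four numbers. Let $d\ge N$ and $n\ge h\ge N$. Call an action of $G$ on $X$ \emph{admissible} if it is $A$-tame and, for all noncommuting $x,y\in G$ and all $k\ge1$,
\begin{enumerate}
\item[(A1)] $c$ does not commute with $v$;
\item[(A2)] if $v$ is elliptic, then $w=1$.
\end{enumerate}

Starting from an admissible action, we construct another one in two steps. First, let $\Y$ consist of the axes of the loxodromic elements $z$ with $\|z\|\le A$. By Lemma \ref{L1}(d), its overlap is $O(A)$. Apply Lemma \ref{L4}(a) with $L=O(A)$, $M=L/A=O(1)$ and $\rho=\rho_1$, and call the cone-off $X'$. The action of $G$ on $X'$ is $O(\rho_1)$-tame.

The stabilizer of an apex of $X'$ is infinite cyclic. A nontrivial element fixes at most one apex, since it has at most one axis in $X$. Hence \emph{an element of $G$ is determined by the images of two distinct apices}, and, as $G$ is torsion-free, \emph{no element interchanges two apices}.

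Let $\R$ be the set of elements $w$ given by the triples $(x,y,k)$ for which $x,y$ do not commute and $v$ fixes an apex of $X'$. This set is closed under conjugation.

\begin{lemma}\label{L5}
Every $w\in\R$ satisfies $\|w\|_{X'}\ge h\rho_1$ and generates the stabilizer of its axis in $X'$. The family of these axes has overlap at most $100\rho_1$.
\end{lemma}

\begin{proof}
Write $w=c^{e_1}v^{m_1}\cdots c^{e_h}v^{m_h}$, where $m_i=d^kn+i$, $e_1=1+\Omega(k)$, and $e_i=\e_i$ for $1<i\le h$. Extend $e_i$ and $m_i$ to $i\in\mathbb Z$ with period $h$. Let $o$ be the apex fixed by $v$, and define, for $i\in\mathbb Z$,
$$
g_1=c^{e_1},\quad g_{i+1}=g_iv^{m_i}c^{e_{i+1}},\quad o_i=g_io,\quad c_i=g_icg_i^{-1},\quad V_i=g_ivg_i^{-1}.
$$
Then $V_i$ fixes $o_i$, we have $wo_i=o_{i+h}$, and
\begin{gather}
o_{i-1}=c_i^{-e_i}o_i,\qquad o_{i+1}=V_i^{m_i}c_i^{e_{i+1}}o_i,\label{nbr}\\
w=V_i^{m_i}c_i^{e_{i+1}}V_i^{m_{i+1}}c_i^{e_{i+2}}\cdots V_i^{m_{i+h-1}}c_i^{e_{i+h}}.\label{word}
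\end{gather}

We first show that the $o_i$ lie along the axis of $w$. The element $v$ stabilizes some $Y\in\Y$, so it commutes with an element $z\ne1$ such that $\|z\|_X\le A$. By Lemmas \ref{L3} and \ref{L1}(c), there is $p\in Y$ with $|p-cp|_X=O(A)$. Hence $|p-cp|=O(1)$ in $X'$, where all distances are now measured. Let $0<|e|\le2$. By (A1) we have $c^eo\ne o$, and so (C1) gives
$$
|o-c^eo|=2\rho_1+O(1),\qquad (p\,|\,c^eo)_o\ge\rho_1-O(1).
$$
The rescaling factor $\lambda$ is of order $1/A$, and $\|v\|_X>1/A$. So $\lambda\|v^{m_i}\|_X\ge\pi\sinh\rho_1$ by \eqref{par}, and $(p\,|\,v^{m_i}p)_o=0$ by (C1) and (C2). The hyperbolicity inequality for the chain $p$, $c^{-e_i}o$, $v^{m_i}c^{e_{i+1}}o$, $v^{m_i}p$ now yields
$$
0\ge\min\big\{\rho_1-O(1),\ (c^{-e_i}o\,|\,v^{m_i}c^{e_{i+1}}o)_o\big\}-2\delta .
$$
Thus $(o_{i-1}|o_{i+1})_{o_i}\le2\delta$. By (H4),
\begin{equation}\label{line}
|o_i-o_j|=|i-j|(2\rho_1+O(1)),
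\end{equation}
and $Y_w$ is at Hausdorff distance $O(1)$ from the broken line through the $o_i$. In particular, $\|w\|\ge h\rho_1$.

Call an index $i$ \emph{regular} if $i\not\equiv0,1\pmod h$. A regular index is a \emph{turn} if $e_{i+1}=-e_i$. By \eqref{nbr}, at a turn the element $V_i^{m_i}$ fixes $o_i$ and sends $o_{i-1}$ to $o_{i+1}$. At any other regular index, $V_i^{m_i}c_i^{e_i}$ sends $(o_{i-1},o_i)$ to $(o_i,o_{i+1})$. Elements of both kinds cannot exist for the same $i$, since their quotient would interchange two apices. So the three apices $o_{i-1},o_i,o_{i+1}$ determine whether a regular index $i$ is a turn.

Now take a second triple, mark its data by primes, and suppose that the $5\delta$-neighborhoods of $Y_w$ and $Y_{w'}$ meet in a set of diameter greater than $100\rho_1$. Then $42$ consecutive apices $o'_j$ lie within $O(1)$ of $Y_w$. Each of them is within $\rho_1+O(1)<2\rho_1$ of some $o_i$, and hence equals it. By \eqref{line}, these $o_i$ are consecutive as well. Among the $40$ interior apices, those with an irregular index form at most one block of length at most $2$ for each triple. So ten consecutive interior apices are regular for both triples. Among them are at least two turns, and an apex $o_i$ with $e_i=e_{i+1}=1$. Number the common apices as $o_{i+t}=o'_{j+\sigma t}$, where $\sigma=\pm1$.

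Let $i+t$ be one of these turns. Only one element fixes $o_{i+t}$ and sends $o_{i+t-1}$ to $o_{i+t+1}$, so
$$
V_{i+t}^{\,m_i+t}=(V'_{j+\sigma t})^{\sigma m'_j+t}.
$$
As $\Stab o_i$ is abelian, every element sending $o_{i+t}$ to $o_i$ conjugates $V_{i+t}$ to $V_i$ and $V'_{j+\sigma t}$ to $V'_j$. Thus $V_i^{m_i+t}=(V'_j)^{\sigma m'_j+t}$ holds in the infinite cyclic group $\Stab o_i$ for two values of $t$. It follows that $V_i=V'_j$ and $m_i=\sigma m'_j$, whence $\sigma=1$. The intervals $[d^kn+1,d^kn+h]$ are disjoint, so $k=k'$ and $i\equiv j\pmod h$. Now both $V_i^{m_i}c_i$ and $V_i^{m_i}c'_j$ send $(o_{i-1},o_i)$ to $(o_i,o_{i+1})$. Hence $c_i=c'_j$, and $w=w'$ by \eqref{word}. This bounds the overlap.

Finally, let $g\in\Stab Y_w$. Apply the above to the triple $(gxg^{-1},gyg^{-1},k)$, for which $o'_j=go_j$. We get $go_j=o_i$ and $go_{j+1}=o_{i+1}$ for some $i\equiv j\pmod h$. Therefore $g=w^{(i-j)/h}$.
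\end{proof}

In the second step we apply Lemma \ref{L4}(b) to $X'$ and the axes of the elements of $\R$, with $\rho=\rho_2$. By Lemmas \ref{L5} and \ref{L1}(a), we may take $L=O(\rho_1)$ and $M=O(\rho_1^2)$. The condition on translation lengths holds because $h\gg\sinh\rho_2$. We obtain an action of $\bar G=G/K$, where $K=\langle\R\rangle$, on a space $\bar X$. The natural maps $X\to X'\to\bar X$ are equivariant and $\frac12$-Lipschitz.

\begin{lemma}\label{L6}
The action of $\bar G$ on $\bar X$ is admissible.
\end{lemma}

\begin{proof}
The action is $O(\rho_1^2)$-tame, hence $A$-tame by \eqref{par}. Let $\bar x,\bar y\in\bar G$ be noncommuting, let $k\ge1$, and form $\bar c,\bar u,\bar v,\bar w$. There is nothing to check unless $\bar v$ commutes with $\bar c$ or is elliptic. In these cases Lemma \ref{L3}, with $z=\bar c$ or $z=\bar v$, gives a point moved $O(A)$ by all the elements \eqref{list}. By (C3), we may assume that it is the image of a point $p\in X'$. As $\rho_2\gg A$, all products of at most four of these elements and their inverses are short at $p$.

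Let $x,y\in G$ be the lifts of $\bar x,\bar y$ at $p$. They do not commute, since their images do not. Using (C4) one factor at a time, we see that $x^i,y^i$, then $c,u$, then $u^i$, then $v$, and finally $[c,v]$ are the lifts of their images, for $i$ as in \eqref{list}.

If $[\bar c,\bar v]=1$, then $[c,v]=1$, contrary to (A1) for $G$. This proves (A1) for $\bar G$. If $\bar v$ is elliptic, then by Lemma \ref{L1}(c) all its powers move $\bar p$ by $O(A)$. Their lifts are the powers of $v$, so $v$ is elliptic on $X'$ by (C2). By Lemma \ref{L4}(a), either $v$ is elliptic on $X$, and then $w=1$ by (A2), or $v$ fixes an apex of $X'$, and then $w\in\R$. In both cases $\bar w=1$.
\end{proof}

\emph{Proof of Theorem.} Let the free group $G_0=F(a_1,a_2)$ act on its Cayley tree $X_0$. This action is $O(1)$-tame. Noncommuting elements $x,y$ freely generate a subgroup $F$. Here $v$ is a nontrivial element of $[[F,F],F]$, while $c$ has infinite order modulo $[[F,F],F]$. So $c$ and $v$ do not lie in one cyclic subgroup, which gives (A1). Condition (A2) is vacuous, as $v$ is loxodromic.

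Lemma \ref{L6} now gives epimorphisms $G_0\to G_1\to\cdots$ and admissible actions of $G_j$ on spaces $X_j$, with equivariant $\frac12$-Lipschitz maps $X_j\to X'_j\to X_{j+1}$. Let $G_\infty$ be the direct limit of the groups $G_j$.

Take $x,y\in G_0$ and $k\ge1$. The stable length of $v_k(x,y)$ on $X_j$ tends to $0$, so by Lemma \ref{L1}(a) this element is elliptic on some $X_j$. Then $w_{\Omega,k}(x,y)=1$ in $G_j$, either by (A2) or because $x$ and $y$ commute in $G_j$. Hence $G_\infty\in\MM_\Omega$.

On the other hand, $[a_1,a_2]$ moves the image in $X'_j$ of the base vertex of $X_0$ by at most $4<\rho_2/100$. By the small cancellation theorem, it is never a nontrivial element of the kernel of $G_j\to G_{j+1}$. So $[a_1,a_2]\ne1$ in every $G_j$, and $G_\infty$ is nonabelian. \qed

\end{document}
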